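\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[matrix, arrow, curve]{xy}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\begin{document}

\title[Local structure in period four: a short proof]{A short proof of the local structure theorem for tame symmetric algebras of period four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann, Hajduk and Skowyrski proved that if an algebra of generalized quaternion type has a biregular Gabriel quiver, then each $1$-regular vertex lies in one of the two blocks known from weighted surface algebras. We give a short proof of this theorem. The case analysis by wild subcategories is replaced by a few one-parameter families of modules, to which we apply Crawley-Boevey's theorem that almost all indecomposable modules of a given dimension over a tame algebra are fixed by the Auslander--Reiten translation.
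\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We work with finite-dimensional, basic, connected algebras over an algebraically closed field $K$, and with finite-dimensional right modules. The syzygy operator is denoted by $\Omega$. \smallskip

Following Erdmann and Skowro\'nski \cite{AGQT}, an algebra is of \emph{generalized quaternion type}, or a \emph{GQT algebra}, if it is symmetric, tame and representation-infinite, and all its simple modules have $\Omega$-period four. The notion comes from blocks with generalized quaternion defect groups \cite{E}. A large supply of examples is given by the weighted surface algebras \cite{WSA,WSA-GV}. \smallskip

Call a vertex of a quiver a \emph{$p$-vertex}, or \emph{$p$-regular}, if exactly $p$ arrows start and exactly $p$ arrows end there. GQT algebras whose Gabriel quiver has only $2$-vertices are classified in \cite{AGQT}. The Gabriel quiver of a general weighted surface algebra is \emph{biregular}, which means that it consists of $1$-vertices and $2$-vertices, and its $1$-vertices occur in just two local configurations. Erdmann, Hajduk and Skowyrski \cite{LS} showed that no others occur in the biregular quiver of a GQT algebra. In their statement, a \emph{block} is a subquiver which contains every arrow incident with one of its black vertices.

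\begin{mainthm}[\cite{LS}]
If the Gabriel quiver of a GQT algebra is biregular, then each of its $1$-vertices $i$ lies in a block of one of the following two types.
$$
\xymatrix@R=0.25cm{&& \\ \mathrm{V1:} & \circ\ar@<.4ex>[r]&\bullet_i\ar@<.4ex>[l]}
\qquad\qquad
\xymatrix@R=0.25cm{&&\bullet_i\ar[rd]& \\ \mathrm{V2:} & \circ\ar[ru] && \circ\ar[ld] \\ &&\bullet\ar[lu]&}
$$
\end{mainthm}

The proof in \cite{LS} is the only one known to us. It builds on the results of \cite{EHS} about relations of lengths two, three and four. It then determines the quivers of a series of idempotent subalgebras, and excludes the unwanted cases by about thirty wild subcategories of coverings, several of them taken from Ringel's list of wild one-relation algebras. \smallskip

Our proof uses tameness differently. By a theorem of Crawley-Boevey \cite{CB}, almost every member $X$ of a family of indecomposable modules of fixed dimension satisfies $\Omega^2X\cong X$. For such an $X$, the periodic resolution of a simple module gives a four-term complex whose cohomology is determined by the top and the socle of $X$. To see how this is used, let $x\to i\to j$ be the arrows at a $1$-vertex $i$. We take a band module $X$ with $S_x$ in its socle, built from single arrows and from paths of length two through $1$-vertices. The complex at $i$ shows that the socle at $x$ is reached from $j$, and this produces the second half $j\to\bullet\to x$ of the block V2. The only obstacle to building $X$ is a $1$-vertex whose two arrows form a term of a relation. We describe such vertices first, by the same method. Wild quivers appear in just one step, where a double arrow is excluded. \smallskip

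No result of \cite{LS} or \cite{EHS} is assumed, but several ingredients are due to earlier authors. The exact sequence \eqref{eq:res} and Lemma \ref{lem:triangle} come from \cite[Section 4]{AGQT} and \cite[Sections 2--4]{EHS}, and Lemma \ref{lem:one}(a) is contained in \cite[Lemma 2.1]{EHS}. The statement of Proposition \ref{prop:triangle} is essentially \cite[Proposition 5.1]{LS}. From \cite{LS} we also take the idea of exploiting the equality of the Cartan columns at $x$ and $j$, and the wild tree that we use is a variant of the one in \cite[Lemma 4.4]{LS}. The modules in Section \ref{sec:6} are modelled on band modules \cite{BR}. \smallskip

Section \ref{sec:2} fixes the notation and states the general results that we quote. Section \ref{sec:3} introduces the four-term complex, and Section \ref{sec:4} contains two lemmas on $1$-vertices. Section \ref{sec:5} treats $1$-vertices in triangles, and Section \ref{sec:6} completes the proof.

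\section{Basic notions}\label{sec:2}

From now on $\La=KQ/I$ is a GQT algebra, $I$ is admissible, $Q$ is biregular, and $J=\rad\La$. Paths are composed from left to right. An arrow $\theta$ has source $s(\theta)$ and target $t(\theta)$, and $v^+$, $v^-$ are the sets of arrows starting, respectively ending, at a vertex $v$. We write $P_v=e_v\La$ and $S_v=\tp P_v$, and we let $p_v$ be the dimension vector of $P_v$. For a module $X$ we put $X_v=Xe_v$. \smallskip

Let $\tr:\La\to K$ be a symmetrizing form. The pairing $(q,q')\mapsto\tr(qq')=\tr(q'q)$ puts $e_u\La e_v$ in duality with $e_v\La e_u$. In particular, the Cartan matrix is symmetric. Moreover $\soc P_v\cong S_v$, and $\tr$ does not vanish on $\soc P_v$. \smallskip

An arrow \emph{occurs} in an element of $J$ if its coefficient modulo $J^2$ is non-zero. For a path $\theta\kappa$ of length two we write $\theta\kappa\prec I$ if it has a non-zero coefficient in some element of $I$. A representation of $Q$ is a $\La$-module as soon as it is annihilated by all paths of length three and by all paths $\theta\kappa\prec I$. \smallskip

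Since $\La$ is symmetric, its Auslander--Reiten translation is $\tau=\Omega^2$ \cite[Corollary IV.8.6]{SkY}. We call a module $X$ \emph{invariant} if $\Omega^2X\cong X$.

\begin{thm}[{Crawley-Boevey \cite[Theorem D]{CB}}]\label{thm:CB}
Over a tame algebra, all but finitely many isomorphism classes of indecomposable modules $X$ of any given dimension satisfy $\tau X\cong X$.
\end{thm}

Thus every infinite set of pairwise non-isomorphic indecomposable $\La$-modules of bounded dimension contains an invariant module. \smallskip

In step (2) of Section \ref{sec:5} we also need the following standard facts \cite{DS1,DS2}. If an algebra $A$ is tame, then so are its factor algebras, its idempotent subalgebras $eAe$, and the finite full subcategories of any Galois covering of $A$ with group $\mathbb Z$. The path algebra of a connected acyclic quiver which is neither Dynkin nor Euclidean is not tame.

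\section{Tame symmetric algebras of period four}\label{sec:3}

Let $v$ be a vertex. Left multiplication by the arrows in $v^+$ gives a minimal projective presentation of $S_v$. As $\La$ is symmetric, left multiplication by the arrows in $v^-$ gives a minimal injective copresentation of $S_v$. Since $\Omega^2S_v\cong\Omega^{-2}S_v$, the two can be joined into an exact sequence
\begin{equation}\label{eq:res}
0\to S_v\to P_v\xrightarrow{(\delta)}\bigoplus_{\delta\in v^-}P_{s(\delta)}\xrightarrow{(m_{\theta\delta})}\bigoplus_{\theta\in v^+}P_{t(\theta)}\xrightarrow{(\theta)}P_v\to S_v\to0,
\end{equation}
where $m_{\theta\delta}\in e_{t(\theta)}Je_{s(\delta)}$. In particular,
\begin{equation}\label{eq:rel}
\sum_{\theta\in v^+}\theta m_{\theta\delta}=0,\qquad \sum_{\delta\in v^-}m_{\theta\delta}\delta=0,\qquad \sum_{\theta\in v^+}p_{t(\theta)}=\sum_{\delta\in v^-}p_{s(\delta)}.
\end{equation}

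\begin{lemma}\label{lem:triangle}
Let $\theta\in v^+$ and let $\kappa$ be an arrow starting at $t(\theta)$. Then $\theta\kappa\prec I$ if and only if $\kappa$ occurs in $m_{\theta\delta}$ for some $\delta\in v^-$. Any such $\delta$ is an arrow $t(\kappa)\to v$ with $\kappa\delta\prec I$.
\end{lemma}

\begin{proof}
If $\kappa$ occurs in $m_{\theta\delta}$, then \eqref{eq:rel} gives $\theta\kappa\prec I$ and $\kappa\delta\prec I$. Conversely, let $\theta\kappa\prec I$. Then $\sum_{\theta'\in v^+}\theta'q_{\theta'}=0$ for some elements $q_{\theta'}\in e_{t(\theta')}J$ such that $\kappa$ occurs in $q_\theta$. By exactness, $q_\theta\in\sum_\delta m_{\theta\delta}\La$. All $m_{\theta\delta}$ lie in $J$, so $\kappa$ occurs in one of them.
\end{proof}

Applying $\Hom_\La(-,X)$ to the four projective terms of \eqref{eq:res}, we get a complex
$$C_v(X):\qquad X_v\xrightarrow{(\theta)}\bigoplus_{\theta\in v^+}X_{t(\theta)}\xrightarrow{(m_{\theta\delta})}\bigoplus_{\delta\in v^-}X_{s(\delta)}\xrightarrow{(\delta)}X_v$$
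in degrees $0,1,2,3$, whose maps are right multiplications. We have $H^0C_v(X)=(\soc X)_v$ and $H^3C_v(X)=(\tp X)_v$. A $1$-cocycle $(\xi_\theta)$ defines a homomorphism $\rad P_v\to X$, $\theta\mapsto\xi_\theta$. The pushout along $\rad P_v\subset P_v$ is a module which contains $X$ and has one more basis element $g=ge_v$, with $g\theta=\xi_\theta$. We call this construction \emph{adjoining $g$}.

\begin{lemma}\label{lem:key}
If $X$ is invariant, then for every vertex $v$
$$\dim H^1C_v(X)=\dim(\tp X)_v\qquad\text{and}\qquad \dim H^2C_v(X)=\dim(\soc X)_v.$$
\end{lemma}

\begin{proof}
Copies of \eqref{eq:res} splice to a complete projective resolution of $S_v$. The connecting maps $P_v\to P_v$ are multiplications by elements of $\soc\La$. These annihilate $X$, because $X\cong\Omega^2X$ has no projective summand. Hence $H^nC_v(X)\cong\underline{\Hom}_\La(\Omega^nS_v,X)$ for $0\le n\le3$. Now $\Omega^2$ is a self-equivalence of the stable category which fixes $X$, so $H^0\cong H^2$ and $H^1\cong H^3$.
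\end{proof}

\section{Preparatory results}\label{sec:4}

Let $i$ be a $1$-vertex, with arrows $x\xrightarrow{\gamma}i\xrightarrow{\alpha}j$. The middle map of \eqref{eq:res} at $i$ is given by a single element $m=m_{\alpha\gamma}\in e_jJe_x$. Thus
\begin{equation}\label{eq:m}
\{q\in P_j:\alpha q=0\}=m\La\cong P_x/\gamma\La.
\end{equation}

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] Both $x$ and $j$ are $2$-vertices.
\item[(b)] We have $p_x=p_j\ne p_i$.
\item[(c)] We have $\gamma\alpha\prec I$ if and only if $m\notin J^2$. In that case there is an arrow $j\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $j$ is a $1$-vertex. By \eqref{eq:res} at $j$, the module \eqref{eq:m} is $S_j$, so $x=j$. Then $Q$ is an oriented cycle and $\La$ is a Nakayama algebra, which is representation-finite. Hence no arrow joins two $1$-vertices. \smallskip

(b) The equality is part of \eqref{eq:rel}. If $p_j=p_i$, then the module \eqref{eq:m} has the dimension vector of $S_i$. This is impossible, as its top is $S_x$. \smallskip

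(c) Use Lemma \ref{lem:triangle} twice in each direction. If $\gamma\alpha\prec I$, then $\alpha\kappa\prec I$ for some arrow $\kappa:j\to x$, and so $\kappa$ occurs in $m$. If an arrow $\kappa$ occurs in $m$, then $\kappa\gamma\prec I$, and so $\gamma\alpha\prec I$.
\end{proof}

\begin{lemma}\label{lem:M}
Assume that $x\ne j$.
\begin{enumerate}
\item[(a)] The right $e_j\La e_j$-module $e_x\La e_j$ is not cyclic.
\item[(b)] There is a non-zero $w\in e_x\La e_j$ such that $M=P_x/w\La$ is invariant. The module $M$ embeds in $P_j$, so $\soc M\cong S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p_x=p_j$ and the Cartan matrix is symmetric, the four spaces $e_u\La e_v$ with $u,v\in\{x,j\}$ have the same dimension $c$. For $w\in e_x\La e_j$ consider the linear map
$$\psi_w:e_x\La e_x\times e_j\La e_j\to e_x\La e_j,\qquad (q,q')\mapsto qw-wq'.$$
Suppose that $\psi_w$ is surjective, so that $\dim\Ker\psi_w=c$. The map $e_j\La e_x\to\Ker\psi_w$, $n\mapsto(wn,nw)$, is injective: if $wn=0=nw$, then $\tr((qw-wq')n)=0$ for all $q,q'$, and so $n=0$. It is therefore bijective. But its image lies in $J\times J$, whereas $(e_x,e_j)\in\Ker\psi_w$. Hence no $\psi_w$ is surjective, and (a) follows. \smallskip

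The group $\operatorname{Aut}P_x\times\operatorname{Aut}P_j$, of dimension $2c$, acts on $e_x\La e_j=\Hom_\La(P_j,P_x)$. The stabilizer of $w$ is open in $\Ker\psi_w$, so each orbit has dimension less than $c$, and there are infinitely many orbits. By the uniqueness of minimal projective presentations, different non-zero orbits give non-isomorphic local modules $P_x/w\La$. By Theorem \ref{thm:CB} one of them is invariant, and then $M\cong\Omega(w\La)\subset P_j$.
\end{proof}

\section{1-vertices in triangles}\label{sec:5}

We keep the notation of Section \ref{sec:4}.

\begin{prop}\label{prop:triangle}
Assume that $x\ne j$ and $\gamma\alpha\prec I$. Then $Q$ contains a subquiver with five distinct vertices
\begin{equation}\label{eq:block}
\vcenter{\xymatrix@R=0.5cm@C=1.4cm{& a\ar[ldd]_{\delta} & \\ & i\ar[rd]_{\alpha} & \\ x\ar[ru]_{\gamma}\ar[rd]_{\ve} && j\ar[ll]^{\beta}\ar[luu]_{\nu} \\ & k\ar[ru]_{\alpha^*} & }}
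\end{equation}
in which $a$ is a $1$-vertex, $k$ is a $2$-vertex, and $\delta\ve\nprec I$.
\end{prop}

\begin{proof}
{\bf (1)} \emph{The relations starting at $x$.} By Lemma \ref{lem:triangle}, $\alpha$ occurs in $m_{\gamma\beta}$ for some arrow $\beta:j\to x$. Let $\ve:x\to k$ and $\delta:a\to x$ be the remaining arrows in $x^+$ and $x^-$. Since $e_iJ=\alpha\La$, we have $m_{\gamma\beta}=\alpha q_1$ and $m_{\gamma\delta}=\alpha q_2$, where $q_1$ is a unit of $e_j\La e_j$. Column operations bring the middle of \eqref{eq:res} at $x$ to the form
$$P_x\xrightarrow{\left(\begin{smallmatrix}\beta'\\ \delta\end{smallmatrix}\right)}P_j\oplus P_a\xrightarrow{\left(\begin{smallmatrix}\alpha&0\\-\zeta&\mu\end{smallmatrix}\right)}P_i\oplus P_k\xrightarrow{(\gamma\ \ve)}P_x,$$
with $\beta'=q_1\beta+q_2\delta\notin J^2$, $\zeta\in e_kJe_j$ and $\mu\in e_kJe_a$. Hence
$$\gamma\alpha=\ve\zeta,\qquad\ve\mu=0,\qquad\alpha\beta'=0,\qquad\zeta\beta'=\mu\delta.$$
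By the first equality, $U=P_x/\ve\La$ has composition factors $S_x$ and $S_i$ only, and
\begin{equation}\label{eq:eps}
e_xJ^2=\ve J,\qquad e_x\La e_j\subset\ve\La.
\end{equation}
By the third, $\beta'\in m\La\setminus J^2$, so $\beta'\La=m\La$. If $q\in P_k$ and $\ve q=0$, then $(0,q)=(\alpha q',-\zeta q'+\mu q'')$ for some $q',q''$. Here $q'\in\beta'\La$ by \eqref{eq:m}, so $q\in\mu\La$ by the fourth equality. Therefore
\begin{equation}\label{eq:mu}
\ve\La\cong P_k/\mu\La.
\end{equation}

Clearly $a,k\neq i$. We have $k\ne j$ by \eqref{eq:eps} and Lemma \ref{lem:M}(a). We have $k\ne a$, because $p_i+p_k=p_j+p_a$ and $p_i\ne p_j$. So there is no loop at $x$, and $a,k\ne x$. There is no loop at $j$ either, since \eqref{eq:rel} at $j$ would then give $p_x=p_i$. \medskip

{\bf (2)} \emph{We have $a\ne j$.} Suppose that $a=j$. By Lemma \ref{lem:M}(a), infinitely many hyperplanes $H$ of $e_x\La e_j$ contain $e_x\La e_jJe_j$. For each of them put
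$$L=P_x/\{q\in P_x: q\La e_j\subset H\}.$$
Then $\soc L=L_j$ is one-dimensional. Both arrows ending at $x$ start at $j$, so $L_x$ is one-dimensional too. The annihilator of $L$ in $e_x\La e_j$ is $H$, so these local modules are pairwise non-isomorphic. We choose $L$ to be invariant. \smallskip

In $C_i(L)$ the middle map is zero and $H^0=H^1=0$ by Lemma \ref{lem:key}, so $\dim L_i=1$. The terms of $C_x(L)$ therefore have dimensions $1$, $1+\dim L_k$, $2$, $1$, and its cohomology spaces have dimensions $0,1,0,1$. Comparing alternating sums gives $\dim L_k=3$. \smallskip

Let $e=e_i+e_x+e_k$, and let $\Gamma$ be the factor of $e\La e$ by the annihilator of $Le$. It is tame. Every path which enters $x$ or leaves $i$ contains an arrow starting at $j$, and hence annihilates $L$. So the quiver of $\Gamma$ consists of $\gamma$, $\ve$ and loops at $k$, and $L_k$ is a cyclic $e_k\Gamma e_k$-module. If there are at least two loops, then the $\mathbb Z$-covering of $\Gamma/\rad^2\Gamma$ given by path length contains the wild quiver $k\rightrightarrows k'\leftarrow x$. Otherwise there is exactly one loop $\rho$, and since $\dim L_k=3$, the only relation of $\Gamma$ is $\rho^3=0$. The $\mathbb Z$-covering which unfolds $\rho$ then has the path category of the tree
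$$\xymatrix@R=0.4cm{i_0&i_1&i_2\\ x_0\ar[u]\ar[d]&x_1\ar[u]\ar[d]&x_2\ar[u]\ar[d]\\ k_0\ar[r]&k_1\ar[r]&k_2}$$
as a full subcategory. This tree properly contains $\widetilde{\mathbb E}_6$, so it is wild. Both cases are impossible. Thus $i,x,j,a,k$ are distinct. \medskip

{\bf (3)} \emph{Two local modules.} Take $M=P_x/w\La$ from Lemma \ref{lem:M}(b). By \eqref{eq:eps} we can form
$$Y=\ve\La/wJ\qquad\text{and}\qquad Y_1=\ve\La/w\La\subset M.$$
Let $g\in Y_k$ be the class of $\ve$, and let $T\subset Y$ be the preimage of $\soc M$. There is no loop at $j$, so $T\cong S_j\oplus S_j$. Choose a vertex $v$ and an element $y\in Y_v\setminus T$ with $yJ\subset T$. There is at most one arrow $v\to j$, because one of the two arrows ending at $j$ is $\alpha$. Hence $yJ$ lies in a line $\ell\subset T$, and the socle of
$$Y_2=Y/\ell$$
is not simple. So $Y_1$ and $Y_2$ are non-isomorphic local modules of the same dimension. Every homomorphism from one of them to the other therefore has its image in the radical. At vertices other than $j$ we identify the components of $Y$, $Y_1$ and $Y_2$. \smallskip

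Put $N=\{y\in Y_k:y\mu=0\}$ and $B=Y_x\ve$. Then $M_x\ve=Kg+B\subset N$, and we claim that the inclusion is strict. By Lemma \ref{lem:key}, $C_x(M)$ has a $1$-cocycle $(\xi,y)\in M_i\oplus M_k$ which is not a coboundary. It satisfies $\xi\alpha=y\zeta$ and $y\mu=0$. If $y=\xi'\ve$ with $\xi'\in M_x$, then $(\xi-\xi'\gamma)\alpha=0$. As $(\soc M)_i=0$, we get $\xi=\xi'\gamma$, so that $(\xi,y)$ is a coboundary. This proves the claim. \smallskip

Consequently, there is an element $h\in(N\cap YJ^r)\setminus B$ with $r\ge1$. We choose it with $r$ maximal, so that
\begin{equation}\label{eq:max}
N\cap YJ^{r+1}\subset B.
\end{equation}
Since $h\in YJ\setminus B$, the arrow $\ve$ is not the only one ending at $k$. Thus $k$ is a $2$-vertex. \medskip

{\bf (4)} \emph{A family of indecomposable modules.} For $\lambda\in K^*$, the elements $y_0=(g,g)$ and $y_1=(h,\lambda h)$ of $Y_1\oplus Y_2$ are annihilated by $\mu$. By \eqref{eq:mu} they define a homomorphism $\ve\La\oplus\ve\La\to Y_1\oplus Y_2$. Its pushout along $\ve\La\oplus\ve\La\subset P_x\oplus P_x$ gives an exact sequence
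$$0\to Y_1\oplus Y_2\to D_\lambda\to U\oplus U\to0.$$
The generators of the two copies of $U$ lift to elements $u_0,u_1\in(D_\lambda)_x$ with $u_0\ve=y_0$ and $u_1\ve=y_1$. \smallskip

Let $f:D_\lambda\to D_{\lambda'}$ be a homomorphism. It preserves $Y_1\oplus Y_2$, which is the submodule generated by the component at $k$. By (3), its restriction is $\operatorname{diag}(c_1,c_2)+f'$, where $c_1,c_2\in K$ and $f'$ has its image in $\rad(Y_1\oplus Y_2)$. By \eqref{eq:max}, $f'(y_1)\in B\oplus B$. Write $f(u_n)\equiv b_{n0}u_0+b_{n1}u_1$ modulo $(Y_1\oplus Y_2)_x$, with $b_{n0},b_{n1}\in K$. Multiplying by $\ve$ gives
\begin{align*}
(c_1g,c_2g)&\equiv b_{00}(g,g) &&\text{modulo }\rad(Y_1\oplus Y_2),\\
(c_1h,c_2\lambda h)&\equiv b_{10}(g,g)+b_{11}(h,\lambda'h)&&\text{modulo }B\oplus B.
\end{align*}
Since $g$ and $h$ are independent modulo $B$, we obtain $b_{10}=0$, $c_1=c_2=b_{00}=b_{11}=:c$ and $c\lambda=c\lambda'$. If $\lambda\ne\lambda'$, then $c=0$ and $f$ is not an isomorphism. If $\lambda=\lambda'$, then $f-c$ is nilpotent on $Y_1\oplus Y_2$ and on $U\oplus U$, hence nilpotent. So the $D_\lambda$ are indecomposable and pairwise non-isomorphic. We fix $\lambda$ such that $D=D_\lambda$ is invariant. \medskip

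{\bf (5)} \emph{There is an arrow $\alpha^*:k\to j$, and $hJ\subset T$.} Dividing $D$ by $y_0\La+\rad(Y_1\oplus Y_2)$ gives $U\oplus U\oplus S_k$. Hence the generators $u_0$, $u_1$ and $u_2=(g,0)$ define a projective cover $P=P_x\oplus P_x\oplus P_k\to D$. Since $u_1\ve=y_1\in u_0J+u_2J$, the kernel $\Omega D$ contains an element of $Pe_k$ with middle coordinate $\ve$. This element is not in $PJ^2$, so it is part of a minimal generating set of $\Omega D$. \smallskip

The middle coordinate of any element of $\Omega D$ lies in $\ve\La$, as one sees by mapping $D$ onto the second copy of $U$. So we can arrange that all other generators have middle coordinate zero. Then $\Omega^2D$ is a submodule of a projective module $P_k\oplus P'$, it contains the socle, and each $(\xi,\xi')\in\Omega^2D$ satisfies $\ve\xi=0$. Let $\omega$ span $\soc P_k$. If $(\omega,0)=(\xi,\xi')\ve$ with $(\xi,\xi')\in\Omega^2D$, then
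$$\tr\omega=\tr(\xi\ve)=\tr(\ve\xi)=0,$$
which is false. As $D\cong\Omega^2D$, it follows that $(\soc D)_k\not\subset D_x\ve$. \smallskip

Now $D_k=(Y_1\oplus Y_2)_k$ and $(\soc Y_1)_k=0$. So we have found an element $h'\in Y_k\setminus B$ with $h'J\subset T$. It lies in $N$, because $a\ne j$. In $M$ we have $h'J=\soc M$, so there is an arrow $\alpha^*:k\to j$. \smallskip

Every path from $k$ to $j$ ends with $\alpha^*$ or with $\gamma\alpha=\ve\zeta$. By Nakayama's lemma, $\alpha^*$ generates $e_k\La e_j$ as a left $e_k\La e_k$-module. The dual right module $e_j\La e_k$ therefore has a simple socle, and so does its submodule $M_k$. This socle is spanned by $h'$, so $h'\in he_k\La e_k$. By \eqref{eq:max}, $h'\notin hJ$. Hence $h'$ is $h$ times a unit of $e_k\La e_k$, and $hJ\subset T$. \medskip

{\bf (6)} \emph{We have $\delta\gamma\nprec I$ and $\delta\ve\nprec I$.} The first holds by Lemma \ref{lem:triangle}, as there is no arrow $i\to a$. Suppose that $\delta\ve\prec I$. Then $\ve\sigma\prec I$ for some arrow $\sigma:k\to a$, and $k^+=\{\alpha^*,\sigma\}$. The path $\ve\sigma$ is the only path of length two from $x$ to $a$, so $\ve\sigma\in J^3$. By \eqref{eq:eps} and Nakayama's lemma, $e_xJ^2=\ve\alpha^*\La$. There is no arrow $x\to j$, so $\ve\alpha^*$ generates $e_x\La e_j$, contrary to Lemma \ref{lem:M}(a). \medskip

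{\bf (7)} \emph{There is an arrow $\nu:j\to a$.} We have $(\tp D)_a=0$, so $H^1C_a(D)=0$. Consider the $1$-cochain whose only non-zero component is $u_1$, at $\delta$. It is not a coboundary, because $u_1\notin DJ$, and hence it is not a cocycle. So $u_1m_{\delta\nu}\ne0$ for some $\nu\in a^-$. By (6), Lemma \ref{lem:triangle} and \eqref{eq:eps}, we have $m_{\delta\nu}\in e_xJ^2=\ve J$. Thus $u_1m_{\delta\nu}\in y_1J$, and $y_1J\subset D_j$ by (5). Therefore $\nu$ starts at $j$. \medskip

{\bf (8)} \emph{The vertex $a$ is a $1$-vertex.} As there is no arrow $x\to j$, we have $\nu\delta\nprec I$. So for each $\lambda\in K$ there is a module with basis $z_j,z_a,z_x$ and
$$z_j\nu=z_a,\qquad z_a\delta=z_x,\qquad z_j\beta=\lambda z_x,$$
on which all other arrows act as zero. These modules are local and pairwise non-isomorphic. Let $Z$ be an invariant one. \smallskip

Suppose that $\eta:v\to a$ is an arrow different from $\nu$. Then $v\ne j$, so $H^1C_v(Z)=0$. The $1$-cochain whose only non-zero component is $z_a$, at $\eta$, is not a coboundary, because $\eta$ acts as zero. So $z_am_{\eta\theta}\ne0$ for some $\theta\in v^-$, which means that $\delta$ occurs in $m_{\eta\theta}$. By Lemma \ref{lem:triangle}, $\delta\theta\prec I$. But $\theta\in x^+=\{\gamma,\ve\}$, so this contradicts (6).
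\end{proof}

\section{Proof of the Main Theorem}\label{sec:6}

Call a subquiver \eqref{eq:block} provided by Proposition \ref{prop:triangle} a \emph{triangle block}. Its vertex $k$ is the \emph{outlet}, and the other four vertices are \emph{inner}. It contains all arrows incident with its inner vertices, and its two $1$-vertices lie in a block of type V2. \medskip

{\bf (1)} \emph{Reductions.} Let $x\xrightarrow{\gamma}i\xrightarrow{\alpha}j$ be the arrows at a $1$-vertex $i$. If $x=j$, they form a block of type V1. So we may assume that $x\ne j$ and that $i$ is not an inner vertex of any triangle block. By Proposition \ref{prop:triangle} and Lemma \ref{lem:one}(c), we then have $m\in J^2$. \smallskip

No outlet carries a loop, for otherwise $Q$ would consist of one triangle block and this loop, and $i$ would be inner. Moreover, the arrows $u\xrightarrow{\theta}u'\xrightarrow{\theta'}v$ at any $1$-vertex $u'$ which is not inner satisfy $\theta\theta'\nprec I$. For $u\ne v$ this is Proposition \ref{prop:triangle}. If $u=v$ and $\theta\theta'\prec I$, then Lemma \ref{lem:one}(c) gives a loop at $u$. In that case $Q$ has only two vertices, whereas $i,x,j$ are distinct. \smallskip

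Let $E$ be the set of $2$-vertices which are not inner. By Lemma \ref{lem:one}(a) and the shape of \eqref{eq:block}, both neighbours of a $1$-vertex which is not inner belong to $E$. In particular, $x,j\in E$. \medskip

{\bf (2)} \emph{Arms.} To each arrow $\theta:u\to u'$ with $u\in E$ we attach a module $W$, called an \emph{arm}. It has simple top $S_u$ and simple socle $S_v$ with $v\in E$, and no further composition factors at vertices of $E$. It has a generator $g\in W_u$ which is annihilated by the other arrow in $u^+$, so that $\rad W=g\theta\La$. We also specify a \emph{last arrow} of $W$, which ends at $v$. There are three cases.
\begin{enumerate}
\item[(i)] If $u'\in E$, then $W$ is the module of length two given by $\theta$. Its last arrow is $\theta$.
\item[(ii)] If $u'$ is a $1$-vertex, then it is not inner, since $u$ is not. By (1), the arrow $\theta':u'\to v$ satisfies $v\in E$ and $\theta\theta'\nprec I$. Let $W$ be the uniserial module of length three given by $\theta\theta'$. Its last arrow is $\theta'$.
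\item[(iii)] Otherwise $\theta$ is the arrow $\alpha^*$ of a triangle block with outlet $k=u$. We construct $W$ in the next two paragraphs, with $v=k$ and last arrow $\ve$. In them the letters refer to \eqref{eq:block}.
\end{enumerate}

Since $\delta\ve\nprec I$, the path $\delta\ve$ gives a uniserial module $W''$ with composition factors $S_a,S_x,S_k$. The terms of $C_j(W'')$ in degrees $1$ and $2$ have dimensions $2$ and $1$, so there is a non-zero $1$-cocycle. Adjoin an element $g'$ by this cocycle and put $W'=g'\La$. Then $\soc W'\cong S_k$, and $\ve$ is injective on $W'_x$. \smallskip

Let $k^-=\{\ve,\sigma\}$. As $\sigma$ is not a loop and does not start at $j$, $a$ or $x$, we have $W'_{s(\sigma)}=0$, and so $g'm_{\alpha^*\sigma}=0$. From $m_{\alpha^*\ve}\ve+m_{\alpha^*\sigma}\sigma=0$ we get $g'm_{\alpha^*\ve}\ve=0$, and hence $g'm_{\alpha^*\ve}=0$. Thus $g'$, placed at $\alpha^*$, is a $1$-cocycle of $C_k(W')$. Adjoining an element $g$ by this cocycle gives $W$. \smallskip

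In each case $\theta$ can be recovered from the last arrow. There are $2|E|$ arms and $2|E|$ arrows ending in $E$. So for each $v\in E$ exactly two arms have top $S_v$, and exactly two have socle $S_v$. \medskip

{\bf (3)} \emph{A band of arms.} Start with an arm whose socle is $S_x$, and pass alternately to the other arm with the same top and to the other arm with the same socle. This gives a cycle of distinct arms $W_1,\dots,W_{2n}$, indexed modulo $2n$. The arms $W_{2r-1},W_{2r}$ have top $S_{u_r}$, and the arms $W_{2r},W_{2r+1}$ have socle $S_{v_r}$. The $u_r$ are distinct, the $v_r$ are distinct, and $v_n=x$. Let $g_l$ be the generator of $W_l$, and choose a path $\pi_l$ such that $z_l=g_l\pi_l$ spans $\soc W_l$. \smallskip

Put $\hat g_r=g_{2r-1}+g_{2r}$. The submodule of $\bigoplus_lW_l$ generated by the $\hat g_r$ is $\bigoplus_rK\hat g_r\oplus\bigoplus_l\rad W_l$ as a vector space. For $\lambda\in K^*$, let $Z_\lambda$ be its factor module obtained by identifying
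$$z_{2r}=z_{2r+1}\quad(1\le r<n),\qquad z_{2n}=\lambda z_1.$$
The sum of the components of $Z_\lambda$ at the vertices of $E$ has a basis consisting of the $\hat g_r$ and the socle elements $z_{2r}$. Moreover $\hat g_r\pi_l=z_l$ for $l=2r-1,2r$. \smallskip

A homomorphism $f:Z_\lambda\to Z_{\lambda'}$ sends $\hat g_r$ to $c_r\hat g_r$ plus a socle element, for some $c_r\in K$. So it multiplies $z_{2r-1}$ and $z_{2r}$ by $c_r$. The identifications force all $c_r$ to equal one scalar $c$, with $c\lambda=c\lambda'$. If $\lambda\ne\lambda'$, then $f$ maps into the radical, and if $\lambda=\lambda'$, then $f-c$ does. Hence the $Z_\lambda$ are indecomposable and pairwise non-isomorphic. Let $Z$ be an invariant one. \medskip

{\bf (4)} \emph{Conclusion.} The only arm with composition factor $S_i$ is the one given by $\gamma\alpha$. Hence $\alpha$ is injective on $Z_i$, and $(\soc Z)_i=0$. By Lemma \ref{lem:key}, the sequence
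$$Z_j\xrightarrow{\ m\ }Z_x\xrightarrow{\ \gamma\ }Z_i$$
is exact. The non-zero element $z_{2n}\in Z_x$ is annihilated by $\gamma$, so $Z_jm\ne0$. Since $j\in E$ and $m$ annihilates the socle, some arm $W_l$ with top $S_j$ satisfies $g_lm\ne0$. Since $x\in E$, the socle of this arm is $S_x$. The arm is not of type (i), because $m\in J^2$, and it is not of type (iii), because $j\ne x$. So it is of type (ii), and there is a path $j\to a\to x$ through a $1$-vertex $a$. We have $a\ne i$, again because $j\ne x$. Thus
$$x\to i\to j\to a\to x$$
is a block of type V2 containing $i$. \qed

\end{document}
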